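\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}\def\Spinc{\mathrm{Spin^c}}
\def\B{\mathcal B}\def\ovB{\overline{\mathcal B}}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cA{\mathcal A}
\def\fu{\mathfrak u}\def\rK{\widetilde K}\def\rKR{\widetilde{KR}{}}
\def\bt{\boxtimes}\def\ot{\otimes}\def\op{\oplus}\def\w{\wedge}
\def\an#1{\langle #1\rangle}\def\virt{\mathrm{virt}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ind}{ind}
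\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Higher orientations of moduli spaces of $\Spin(7)$-instantons and of objects in Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moduli spaces of $\Spin(7)$-instantons, and of coherent sheaves on Calabi--Yau 4-folds, have real virtual tangent bundles. We determine these bundles up to complex summands. For a compact family of unitary connections and any real elliptic operator, and for a family of objects in any proper Calabi--Yau dg category of dimension $4k$, the virtual tangent bundle is the sum of a complex virtual bundle and the adjoint bundles of two K-theory classes, one even and one odd. On a compact manifold or a projective variety all three terms are tautological.

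It follows that $w_1$ is the only obstruction to an orientation in complex cobordism: an orientable moduli space with a universal family is $\Spinc$, and is orientable for every complex oriented cohomology theory. In particular, the Borisov--Joyce class of an oriented fine moduli space lifts to complex bordism, and K-theoretic DT4 invariants are integers after a tautological twist. In the absence of 2-torsion we also decide exactly when the virtual tangent bundles are always stably complex. The proofs rest on a computation of the Real K-theory of the square of a finite complex.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $X$ be a compact $\Spin(7)$-manifold or a projective Calabi--Yau 4-fold, and $M$ a moduli space of $\Spin(7)$-instantons or of stable sheaves on $X$. Donaldson and Thomas \cite{DoTh} proposed to define invariants by integrating over $M$. For sheaves this has been carried out by Borisov and Joyce \cite{BoJo} and Oh and Thomas \cite{OhTh1,OhTh2}. In both settings the virtual tangent bundle of $M$ is a real virtual bundle, with no evident complex structure. To integrate over $M$ in a cohomology theory one needs a Thom class for this bundle in that theory.

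For ordinary cohomology this is the orientation problem. Cao, Gross and Joyce \cite[Th.~1.15]{CGJ} reduced it for sheaves to the same problem for connections, and Bojko \cite{Bojk} treated noncompact $X$. Joyce and Upmeier \cite{JoUp2}, correcting \cite[Th.~1.11]{CGJ}, proved orientability when
\begin{equation}
\textstyle\int_X\bar\alpha\cup\mathrm{Sq}^2\bar\alpha=0\quad\text{for the mod 2 reduction $\bar\alpha$ of each $\alpha\in H^3(X,\Z)$.}
\tag{$*$}
\end{equation}
See Karpov \cite{Karp} for further results. All of this concerns the class~$w_1$.

Other cohomology theories bring further obstructions, which are 2-primary. The one for K-theory is $W_3$, and for complex cobordism there are infinitely many. The K-theoretic virtual class of \cite{OhTh1} is defined only over $\Z[\frac12]$. Kuhn \cite{Kuhn} traced this to the lack of a spin structure, and asked whether moduli spaces of sheaves on Calabi--Yau 4-folds have spin structures twisted by natural line bundles. By contrast, for stable pairs on 3-folds the virtual tangent bundle is complex, and cobordism invariants were defined by Shen \cite{Shen}. In gauge theory, Joyce and Upmeier \cite{JoUp1} study spin structures on moduli spaces for complex elliptic operators, and Kim, Manschot, Moore, Tao and Zhang \cite{KMMTZ} show that instanton moduli spaces on almost complex 4-manifolds are~$\Spinc$.

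We deal with all the higher obstructions at once, by finding the virtual tangent bundle itself. Theorems \ref{thmB} and \ref{thmC} say that in the presence of a universal family it has the form
\begin{equation}
r(A)+\fu(V_0)+\fu(V_1),\qquad A,V_0\in K^0(M),\quad V_1\in K^1(M).
\label{eq1}
\end{equation}
Here $r$ forgets the complex structure, and $\fu$ is an operation which takes a Hermitian vector bundle to its bundle of skew-Hermitian endomorphisms. So the virtual tangent bundle is pulled back from a space with torsion-free homology. From this we deduce in Theorem \ref{thmD} that {\it once $w_1$ vanishes, so does every obstruction to an orientation in complex cobordism}. There is no hypothesis on the dimension or topology of $X$ in gauge theory, and on the algebraic side there need not be any underlying variety.

The idea is to work on $M\times M$. The groups $\mathrm{Ext}^*(E,F)$ are defined for pairs of objects, and Serre duality relates $(E,F)$ to $(F,E)$. Thus the virtual tangent bundle is the restriction to the diagonal of a class in Atiyah's Real K-theory $KR(M\times M)$, for the involution exchanging the factors. Theorem \ref{thmA} shows that this fact alone forces~\eqref{eq1}.

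After some definitions in \S\ref{s11}--\S\ref{s13}, we state our results and their limitations in \S\ref{s14}. They are proved in \S\ref{s2}--\S\ref{s5}.

\subsection{Connection moduli spaces and index classes}
\label{s11}

Throughout, $Y$ is a finite CW complex, or a space homotopy equivalent to one. We write $K^*=K^0\op K^1$, where $K^1\cong K^{-1}$, and $r:K^0(Y)\to KO(Y)$ for realification. For a Hermitian bundle $V\to Y$, let $\fu(V)$ be the real bundle of skew-Hermitian endomorphisms. This extends to $\fu:K^0(Y)\to KO(Y)$ by
\[
\fu(V-V')=\fu(V)+\fu(V')-r(V\ot\bar V').
\]

\begin{dfn}
\label{def1}
Let $X$ be a compact connected manifold and $D$ a real linear elliptic operator on $X$. For $E\in K^0(X\times Y)$, define the {\it index class}
\[
\tau(E)=\ind\bigl(D\ot\fu(E)\bigr)\in KO(Y),
\]
using the family index of \cite{AtSi}. Define the {\it Euler form\/} on $K^j(X)$ for $j=0,1$ by $\chi(x,x')=\ind(D_\C\ot x\bar x')\in\Z$.

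For a principal $\U(m)$-bundle $P\to X$, let $\B_P$ be the quotient stack of the space of connections by the gauge group, and $\ovB_P$ the quotient by the gauge group modulo $\U(1)$, as in \cite[\S1.1]{CGJ}. We use only their homotopy types. A map $Y\to\B_P$ gives a Hermitian bundle $E\to X\times Y$, and hence a class $\tau(E)$. A map $Y\to\ovB_P$ gives $E$ only projectively, but $\fu(E)$ and $\tau(E)$ are still defined.
\end{dfn}

For $\Spin(7)$-instantons one takes $D$ to be the positive Dirac operator $\slashed D_+$, and for anti-self-dual instantons on a 4-manifold one takes $D=\mathrm d+\mathrm d_+^*$. On the moduli space of irreducible instantons whose trace-free obstruction space vanishes, which we call {\it regular}, the tangent bundle is $-\tau(E)$ up to trivial summands. See \cite[\S1.2--\S1.3]{CGJ}.

\subsection{Calabi--Yau categories and Serre kernels}
\label{s12}

We need only the following part of a Calabi--Yau structure.

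\begin{dfn}
\label{def2}
Let $S$ be an affine $\C$-scheme of finite type, and let $\sigma$ exchange the factors of $S\times S$. A {\it Serre kernel of dimension\/} $4k$ on $S$ is a perfect complex $\cE$ on $S\times S$ with a morphism $\cE\ot\sigma^*\cE\to\cO[-4k]$, such that for all $\C$-points $s,t$ the induced pairings
\[
H^i(\cE|_{(s,t)})\times H^{4k-i}(\cE|_{(t,s)})\longrightarrow\C
\]
are perfect and graded symmetric. On the diagonal, $\cE[2k]$ is a complex with an orthogonal structure. It therefore has a {\it real form\/} $\tau(\cE)\in KO(S^{\rm an})$, which generalizes the maximal positive real subbundle of a complex orthogonal bundle. The construction is given in~\S\ref{s41}--\S\ref{s42}.
\end{dfn}

\begin{ex}
\label{ex1}
In the following cases $\cE=R\Hom(E_s,E_t)$ is a Serre kernel, the pairing being composition followed by a trace.
\begin{itemize}
\item[(a)] $X$ is a smooth quasi-projective $4k$-fold with $K_X\cong\cO_X$, and $E$ is a perfect complex on $X\times S$ whose support is proper over~$S$.
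\item[(b)] $\cA$ is a proper dg category over $\C$ which is Calabi--Yau of dimension $4k$, in the sense that it has a trace $HH(\cA)\to\C[-4k]$ inducing perfect pairings on morphism spaces, and $E$ is a perfect $\cA\ot\cO(S)$-module.
\end{itemize}
\end{ex}

If $S$ is only quasi-projective, there is an affine space bundle $S'\to S$ with $S'$ affine \cite{Joua}. It is a homotopy equivalence on $\C$-points, and we define $\tau(\cE)$ for a family over $S$ by pulling the family back to $S'$. Two choices of $S'$ are compared using their fibre product. For a fine moduli scheme of stable sheaves on a Calabi--Yau 4-fold, the virtual tangent bundle is $2-\tau(\cE)$; see~\S\ref{s52}.

\subsection{Norms, classes of adjoint type, and higher orientations}
\label{s13}

A {\it Real bundle\/} on a space $Z$ with involution $\sigma$ is a complex vector bundle with an antilinear involution covering $\sigma$. Their Grothendieck group is $KR(Z)$ \cite{Atiy3}, and equals $KO(Z)$ if $\sigma$ is trivial. The {\it transfer\/} $\tr:K^0(Z)\to KR(Z)$ sends $V$ to $V\op\sigma^*\bar V$, and equals $r$ if $\sigma$ is trivial.

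Give $Y\times Y$ the involution exchanging the factors. For a complex bundle $V\to Y$, the {\it norm\/} $N(V)$ is $V\bt\bar V$, with Real structure $a\ot\bar b\mapsto b\ot\bar a$. In \S\ref{s21} we extend $N$ to maps $K^j(Y)\to KR(Y\times Y)$ for $j=0,1$. If $\Delta$ is the diagonal then $\Delta^*N=\fu$ on $K^0(Y)$, and we define $\fu$ on $K^1(Y)$ by the same formula.

\begin{dfn}
\label{def3}
A class $\tau\in KO(Y)$ is {\it of adjoint type\/} if it can be written as $r(A)+\fu(V_0)+\fu(V_1)$ with $A,V_0\in K^0(Y)$ and $V_1\in K^1(Y)$. It is {\it stably complex\/} if it lies in $r(K^0(Y))$ up to trivial summands. It is {\it $MU$-orientable\/} if it has a Thom class in complex cobordism.
\end{dfn}

An $MU$-orientation gives a Thom class in every complex oriented cohomology theory, including K-theory and elliptic cohomology. Stably complex classes are $MU$-orientable, but the converse is false.

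\subsection{The main results}
\label{s14}

We begin with the topological theorem on which the others depend.

\begin{thm}
\label{thmA}
For every finite CW complex $Y$, the norm induces an isomorphism
\[
K^*(Y)\ot\Z_2\ \cong\ KR(Y\times Y)\big/\tr K^0(Y\times Y).
\]
That is, each $\theta\in KR(Y\times Y)$ equals $\tr(p)+N(v_0)+N(v_1)$ for some $p\in K^0(Y\times Y)$ and $v_j\in K^j(Y)$, and $v_0,v_1$ are unique modulo\/~$2$.
\end{thm}

In particular, the classes of adjoint type are exactly those in $\Delta^*KR(Y\times Y)$. They form a subgroup of $KO(Y)$ containing the trivial bundles.

In gauge theory we get one formula valid for all families. Write $K_j(X)$ for K-homology, and $\an{\,,\,}$ for the slant product $K_j(X)\times K^0(X\times Y)\to K^j(Y)$ and for the pairing $K_j(X)\times K^j(X)\to\Z$.

\begin{thm}
\label{thmB}
Let $D$ be a real elliptic operator on a compact connected manifold\/~$X$.
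\smallskip

\noindent{\bf(a)} There are classes $p\in K_0(X\times X)$, $v_0\in K_0(X)$ and $v_1\in K_1(X)$ such that for all\/ $Y$ and all\/ $E\in K^0(X\times Y)$ we have
\begin{equation}
\tau(E)=r\an{p,E\bt\bar E}+\fu\an{v_0,E}+\fu\an{v_1,E}\quad\text{in $KO(Y)$,}
\label{eq2}
\end{equation}
where $E\bt\bar E\in K^0(X\times X\times Y)$. So $\tau(E)$ is of adjoint type. Moreover $\an{v_j,x}\equiv\chi(x,x)$ {\rm mod 2} for all\/ $x\in K^j(X)$.
\smallskip

\noindent{\bf(b)} Suppose $K^*(X)$ has no $2$-torsion. Then $\tau(E)$ is stably complex for all\/ $Y,E$ if and only if\/ $\chi(x,x)$ is even for all\/ $x$ in $K^0(X)$ and in $K^1(X)$. In that case we may take $v_0=v_1=0$, and the index class of every map $Y\to\ovB_P$ is also stably complex.
\end{thm}

Next comes the algebraic version. Part (b) strengthens the comparison of orientation bundles in \cite[Th.~1.15(b)]{CGJ}, over a quasi-projective base, to a comparison of virtual bundles.

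\begin{thm}
\label{thmC}
{\bf(a)} The real form $\tau(\cE)$ of any Serre kernel of dimension $4k$ is of adjoint type. This applies in particular to families of objects in any proper Calabi--Yau dg category of dimension~$4k$.
\smallskip

\noindent{\bf(b)} Let $X$ be a projective Calabi--Yau $4k$-fold, $S$ a quasi-projective $\C$-scheme, $E$ a perfect complex on $X\times S$, and $\cE$ its Serre kernel. Then $\tau(\cE)=\tau(E)$ in $KO(S^{\rm an})$, where $\tau(E)$ is the index class for $D=\slashed D_+$. Thus $\tau(\cE)$ is given by~\eqref{eq2}.
\end{thm}

Combined with the next theorem, these show that there are no higher obstructions.

\begin{thm}
\label{thmD}
Let $\tau=r(A)+\fu(V_0)+\fu(V_1)$ be of adjoint type, for example a class $\tau(E)$ or $\tau(\cE)$ from Theorem\/ {\rm\ref{thmB}(a)} or\/~{\rm\ref{thmC}}.
\begin{itemize}
\item[{\bf(a)}] Every Stiefel--Whitney class of\/ $\tau$ is the reduction of an integral class, and $w_{2i+1}=w_1w_{2i}$ for all\/ $i$. The class $w_1$ is the reduction of\/ $\det V_1\in[Y,S^1]=H^1(Y,\Z)$, and $w_2$ is the reduction of
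\begin{equation}
c=c_1(A)+(\rank V_0-1)\,c_1(V_0).
\label{eq3}
\end{equation}
\item[{\bf(b)}] If\/ $\tau$ is orientable, then it is $\Spinc$ and $MU$-orientable.
\end{itemize}
\end{thm}

\begin{cor}
\label{cor1}
Let $X$ be a compact connected $8$-manifold with a $\Spin(7)$-structure, and $P\to X$ a $\U(m)$- or $\SU(m)$-bundle whose class in $K^0(X)/{\rm torsion}$ is primitive. Let $M$ be a component of the moduli space of regular $\Spin(7)$-instantons on $P$. Suppose $M$ is orientable, which holds under $(*)$. Then on each compact subset of\/ $M$ the tangent bundle is $\Spinc$ and $MU$-orientable, and its odd Stiefel--Whitney classes vanish. If\/ $M$ is compact and of odd dimension, it is an oriented boundary.

The same holds for anti-self-dual instantons on any compact connected oriented Riemannian $4$-manifold.
\end{cor}

\begin{cor}
\label{cor2}
Let $M$ be a projective fine moduli scheme of stable sheaves on a projective Calabi--Yau $4$-fold $X$, with universal sheaf\/ $E$. Suppose $M$ is oriented, with Borisov--Joyce class $[M]_\virt\in H_d(M,\Z)$. Let $A,V_0,V_1$ be the three slant products in \eqref{eq2}, and define $c$ by~\eqref{eq3}.
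\begin{itemize}
\item[{\bf(a)}] The class $[M]_\virt$ lifts to the complex bordism group $MU_d(M)$.
\item[{\bf(b)}] For every $F\in K^0(M^{\rm an})$ we have
\begin{equation}
\int_{[M]_\virt}\hat A\bigl(-\tau(E)\bigr)\,e^{c/2}\,\ch(F)\ \in\ \Z.
\label{eq4}
\end{equation}
\item[{\bf(c)}] There is a characteristic class $\Phi(A,V_0,V_1)=1+\cdots$ with coefficients in $MU_*\ot\Q$, independent of\/ $X$ and $M$, such that the lift in {\bf(a)} can be chosen to pair with each $a\in MU^*(M)$ as
\[
\int_{[M]_\virt}\Phi(A,V_0,V_1)\,\ch(a)\ \in\ MU_*\subset MU_*\ot\Q.
\]
Here $\ch$ is the Chern--Dold character.
\end{itemize}
\end{cor}

By \cite[Th.~6.1]{OhTh1} and \cite[Th.~4]{OhTh2}, if $F$ is algebraic and $c=c_1(\Lambda)$ for an algebraic line bundle $\Lambda$, then \eqref{eq4} is the K-theoretic DT4 invariant $\chi(M,\widehat\cO{}^{\rm vir}\ot\Lambda^{1/2}\ot F)$. If $a$ is a polynomial in the cobordism Chern classes of slant products of $E$, the integral in (c) is tautological. It is then constant in families of $(X,M,E)$ with continuously varying orientation, where $p,v_0,v_1$ are carried along by parallel transport. So (c) gives DT4 invariants with values in the complex cobordism ring.

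\begin{ex}
\label{ex2}
Let $X$ be a Calabi--Yau 4-fold with holonomy $\SU(4)$ and $H^{\rm odd}(X,\Z)=0$. Then $K^1(X)=0$, and $K^0(X)$ is torsion-free and generated by line bundles and classes $x$ with $\rank x=0$ and $c_1(x)=0$. The function $\chi(x,x)$ is additive modulo 2, and equals 2 on line bundles. On the other generators, Wu's formula gives
\[
\textstyle\chi(x,x)=\int_Xc_2(x)^2\equiv\int_Xc_2(x)\,c_2(X)\mod 2.
\]
Here $c_2(x)$ takes every value in $H^4(X,\Z)$, since the Atiyah--Hirzebruch spectral sequence collapses. So $\chi$ is even if and only if $c_2(X)$ is divisible by 2.

The complete intersections of degrees $(2,2,4)$ and $(2,2,2,3)$ have $c_2=8h^2$ and $6h^2$, where $h$ is the hyperplane class. Hence all fine moduli spaces on them have stably complex virtual tangent bundle. The sextic has $c_2=15h^2$, and for it the term $\fu\an{v_0,E}$ cannot be removed from~\eqref{eq2}.
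\end{ex}

\begin{ex}
\label{ex3}
A universal family is really needed. Let $X$ be compact with holonomy $\Spin(7)$, so that $\ind\slashed D_+=1$, and let $P$ be the trivial $\U(2)$-bundle. The trivial connection gives a map $B\SO(3)\to\ovB_P$, whose index class is $\R\op\mathfrak{so}(3)$. On a large skeleton this has $w_1=0$ and $w_3\ne0$, so it is not~$\Spinc$.
\end{ex}

\begin{rem}
\label{rem1}
{\bf(a)} We do not claim that $w_1$ vanishes. For $X=\SU(3)$ and $x\in K^1(X)$ the class of the standard representation, $\ch(x)=\pm x_3\pm\frac12x_5$ for generators $x_i\in H^i(X,\Z)$. So $\chi(x,x)=\pm1$ and $\an{v_1,x}$ is odd. This agrees with the non-orientable example in \cite[Ex.~12.8]{JoUp2}.
\smallskip

\noindent{\bf(b)} Our results are topological. They answer the topological form of Kuhn's question for oriented fine moduli spaces, the twisting line bundle having first Chern class \eqref{eq3}. They do not produce an algebraic twisted spin structure.
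\smallskip

\noindent{\bf(c)} The classes $p,v_0,v_1$ and $\Phi$ involve choices, the first three once for each $X$ and the last once and for all. As $MU_*$ is torsion-free, the invariants in Corollary \ref{cor2}(c) are determined by the rational virtual class, and what is new about them is their integrality at the prime 2. We say nothing about compactness of $\Spin(7)$-instanton moduli spaces, and so construct no invariants of $\Spin(7)$-manifolds.
\end{rem}

\section{Proof of Theorem \ref{thmA}}
\label{s2}

We work with pointed finite complexes, and recover the theorem by adding a disjoint base-point. For pointed $Y$, put
\[
Q^j(Y)=\rKR^j(Y\w Y),\qquad W(Y)=Q^0(Y)\big/\tr\rK^0(Y\w Y).
\]
The proof has four steps.
\smallskip

\noindent{\bf Step 1.} Construct a natural homomorphism $N:\rK^*(Y)\ot\Z_2\to W(Y)$, compatible with suspension.
\smallskip

\noindent{\bf Step 2.} Compute $Q^*(Y)$ when $\rK^*(Y)$ is free, and deduce the theorem in that case.
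\smallskip

\noindent{\bf Step 3.} After suspending, embed $Y$ in a complex $G$ such that $G$ and $C=G/Y$ have free K-theory, and study the involution on the K\"unneth sequence of $Y\w Y$.
\smallskip

\noindent{\bf Step 4.} Show that $W(C)\to W(G)\to W(Y)\to0$ is exact, and conclude.
\smallskip

The norm is a Real version of Atiyah's external square \cite{Atiy2}, and is an instance of the norms of equivariant homotopy theory \cite{HHR}. The descent from free involutions in Step 2 follows \cite[\S3]{Atiy3}, and the resolution in Step 3 comes from~\cite{Atiy1}.

\subsection{Step 1: The norm}
\label{s21}

We use the following standard facts about $KR$-theory; see \cite{Atiy3}. The forgetful map $\rho:KR^*\to K^*$, the transfer $\tr:K^*\to KR^*$, and the involution $p\mapsto p^\dagger=\sigma^*\bar p$ of $K^*$ commute with pullbacks and coboundaries, and
\begin{equation}
\begin{gathered}
\rho\tr(p)=p+p^\dagger,\qquad \tr(p^\dagger)=\tr(p),\qquad \rho(\xi)^\dagger=\rho(\xi),\\
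\tr(p\cdot\rho\xi)=\tr(p)\cdot\xi,\qquad \tr\rho(\xi)=2\xi.
\end{gathered}
\label{eq5}
\end{equation}
If $\sigma$ exchanges the summands of $Z\vee Z$ then $\rKR^*(Z\vee Z)\cong\rK^*(Z)$ by restriction to one summand. The inverse is extension by zero followed by transfer. The space $S^1\w S^1$ with its factors exchanged is $\mathbb{CP}^1$ with complex conjugation. Multiplication by $b=[\cO(1)]-1\in Q^0(S^1)$ is Atiyah's periodicity isomorphism, and $\rho(b)$ is a Bott class. In particular $Q^j(Y)\cong Q^j(\Sigma Y)$ and $W(Y)\cong W(\Sigma Y)$. Finally, $KR^j({\rm pt})=KO^j({\rm pt})$ is $\Z$ for $j=0$ and zero for $j=1,-3$.

For vector bundles $V,V'$ on $Y$ put
\[
N(V-V')=N(V)+N(V')-\tr(V\bt\bar V').
\]
The following identities hold for vector bundles by inspection:
\begin{equation}
\begin{gathered}
N(x+x')=N(x)+N(x')+\tr(x\bt\bar x'),\\
N(xx')=N(x)N(x'),\qquad \rho N(x)=x\bt\bar x.
\end{gathered}
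\label{eq6}
\end{equation}
By \eqref{eq5} it follows that $N$ is well defined on $K^0(Y)$, and that \eqref{eq6} holds there too.

If $x\in\rK^0(Y)$ then $N(x)$ vanishes on $Y\vee Y$. The restriction $KR^*(Y\times Y)\to KR^*(Y\vee Y)$ is onto, as one sees by transferring pullbacks from one factor. So $N(x)$ lifts uniquely to $Q^0(Y)$. This reduced norm is multiplicative for smash products. Indeed $Q^0(Y\w Y')\to Q^0(Y\times Y')$ is injective, since $Y\times Y'\to Y\w Y'$ has a homotopy section after suspension.

For $x\in\rK^{-1}(Y)=\rK^0(\Sigma Y)$, define $N(x)\in Q^0(Y)$ by taking the norm on $\Sigma Y$ and dividing by $b$. The Bott class $\beta\in\rK^0(S^2)$ satisfies
\begin{equation}
N(\beta)=\pm b^2,
\label{eq7}
\end{equation}
because $b^2$ generates $Q^0(S^2)\cong\Z$ and $\rho N(\beta)$ generates $\rK^0(S^4)$.

By \eqref{eq5} the group $W(Y)$ is killed by 2, and by \eqref{eq6} the norm is additive modulo transfers. So $(x_0,x_1)\mapsto N(x_0)+N(x_1)$ is a homomorphism $N:\rK^*(Y)\ot\Z_2\to W(Y)$. It commutes with suspension by~\eqref{eq7}.

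\subsection{Step 2: Complexes with free K-theory}
\label{s22}

\begin{lem}
\label{lem1}
Suppose $\rK^*(G)$ is free. Then $N:\rK^*(G)\ot\Z_2\to W(G)$ is an isomorphism, and $\rho:Q^1(G)\to\rK^1(G\w G)$ is injective.
\end{lem}

\begin{proof}
Choose a basis $e_1,\ldots,e_n$ of $\rK^*(G)$, with $e_i$ of degree $d_i\in\{0,-1\}$. By the K\"unneth theorem the classes $e_{il}=e_i\bt\bar e_l$ form a basis of $\rK^*(G\w G)$. We have $e_{il}^\dagger=\pm e_{li}$, and $\rho N(e_i)=\pm e_{ii}$ up to Bott periodicity. Consider the cohomology theories
\[
h^j(Z)=\bigoplus_i\rKR^j(Z)\op\bigoplus_{i<l}\rK^{j-d_i-d_l}(Z),\qquad
h'^j(Z)=\rKR^j(Z\w G\w G)
\]
on pointed finite complexes $Z$ with involution. There is a $KR^*$-linear morphism $\psi:h\to h'$ given by
\[
\psi(\xi_i,u_{il})=\textstyle\sum_i\xi_i\,N(e_i)+\sum_{i<l}\tr(u_{il}\,e_{il}).
\]

Let $Z$ be a free orbit with a disjoint base-point. Then $h'^*(Z)=\rK^*(G\w G)$, each $\xi_i$ lies in $K^*({\rm pt})$, and each $u_{il}$ is a pair $(u,u')$ of elements of $K^*({\rm pt})$. The map $\psi$ sends $\xi_i$ to $\pm\xi_ie_{ii}$ and $(u,u')$ to $ue_{il}\pm\bar u'e_{li}$, so it is an isomorphism. By induction over cells, $\psi$ is an isomorphism for $Z=S^2_+$, where $S^2$ has the antipodal involution.

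There is a cofibre sequence $S^2_+\to S^0\to S^3_-$, where $S^3_-$ is the one-point compactification of $\R^3$ with involution $-1$. Multiplication by $b^3\in\rKR^{-3}(S^3_-)$ identifies $h^{j+3}(S^0)$ with $h^j(S^3_-)$. The restriction of $b^3$ to $S^0$ lies in $KO^{-3}({\rm pt})=0$. So we have short exact sequences
\[
0\longrightarrow h^j(S^0)\longrightarrow h^j(S^2_+)\longrightarrow h^{j+4}(S^0)\longrightarrow0,
\]
and likewise for $h'$, compatibly with $\psi$. As $\psi$ is bijective in the middle, it is injective on the left and surjective on the right. This holds for all $j$, so $\psi:h^*(S^0)\to Q^*(G)$ is an isomorphism.

Thus $Q^0(G)$ is free on the $N(e_i)$ and on the $\tr(e_{il})$ with $i<l$ and $d_i=d_l$. The image of the transfer is spanned by the $2N(e_i)$ and the $\tr(e_{il})$, which proves the first claim. Since $KO^1({\rm pt})=0$, the group $Q^1(G)$ is free on the $\tr(e_{il})$ with $i<l$ and $d_i\ne d_l$. Here each $e_{il}$ is moved to the required degree by Bott periodicity. The images $e_{il}\pm e_{li}$ under $\rho$ are linearly independent, which proves the second claim.
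\end{proof}

\subsection{Step 3: A resolution, and the K\"unneth sequence}
\label{s23}

By Step 1 we may assume that $Y=\Sigma Y_0$ with $Y_0$ connected. Choose maps $Y_0\to G_0$ and $Y\to G_1$ to finite products of complex Grassmannians which are surjective on $\rK^0$. Then $Y\to G=\Sigma G_0\times G_1$ is surjective on $\rK^*$, and $\rK^*(G)$ is free. Using mapping cylinders, regard these maps as inclusions of subcomplexes. With $C=G/Y$ we get an exact sequence
\begin{equation}
0\longrightarrow\rK^*(C)\longrightarrow\rK^*(G)\longrightarrow\rK^*(Y)\longrightarrow0,
\label{eq8}
\end{equation}
so $\rK^*(C)$ is also free.

Let $I\subset\rK^0(Y\w Y)$ be the subgroup spanned by external products of two even classes or of two odd classes. It is preserved by $\dagger$, and it is the image of $\rK^0(G\w G)$. The K\"unneth theorem \cite{Atiy1} gives a natural isomorphism
\begin{equation}
\rK^0(Y\w Y)/I\cong\Tor\bigl(\rK^0(Y),\rK^1(Y)\bigr)\op\Tor\bigl(\rK^1(Y),\rK^0(Y)\bigr).
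\label{eq9}
\end{equation}

\begin{lem}
\label{lem2}
The involution $\dagger$ exchanges the two summands of\/ \eqref{eq9}. Hence if\/ $p\in\rK^0(Y\w Y)$ and $p^\dagger\equiv\pm p$ {\rm mod} $I$, then $p\equiv q\pm q^\dagger$ {\rm mod} $I$ for some $q$, with the same sign.
\end{lem}

\begin{proof}
Let $a:G_0/Y_0\to\Sigma Y_0=Y$ be the connecting map. Since $K^1(G_0)=0$ and $\rK^0(G_0)\to\rK^0(Y_0)$ is onto, $a^*$ is injective on $\rK^0(Y)$ and zero on $\rK^1(Y)$. The functor $\Tor$ is left exact in each variable. So on the $\Tor$ terms of the K\"unneth sequences, the kernel of $(a\w1)^*$ is the second summand of \eqref{eq9}, and the kernel of $(1\w a)^*$ is the first. Exchanging factors and conjugating turns one of these maps into the other, so $\dagger$ exchanges their kernels. For the last claim, let $q$ lift the first component of~$p$.
\end{proof}

\subsection{Step 4: The general case}
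\label{s24}

Let $H=(Y\w G)\cup(G\w Y)$. Then $Y\w Y\subset H\subset G\w G$ are invariant subcomplexes, with
\[
H/(Y\w Y)=(Y\w C)\vee(C\w Y),\qquad (G\w G)/H=C\w C.
\]

We first show that $W(G)\to W(Y)$ is onto. Let $\xi\in Q^0(Y)$. As $\rho\xi$ is fixed by $\dagger$, Lemma \ref{lem2} lets us subtract a transfer from $\xi$ so that $\rho\xi\in I$. The obstruction to extending $\xi$ over $H$ lies in $\rKR^1(H/(Y\w Y))\cong\rK^1(Y\w C)$. Under this isomorphism it is the obstruction to extending $\rho\xi$ over $Y\w G$, which is zero. So $\xi$ extends over $H$.

The obstruction to extending further over $G\w G$ lies in the kernel of $Q^1(C)\to Q^1(G)$. This kernel is zero, because both maps in
\[
Q^1(C)\xrightarrow{\ \rho\ }\rK^1(C\w C)\longrightarrow\rK^1(G\w G)
\]
are injective. For the first this is Lemma \ref{lem1}. The second is part of the tensor square of the injection of free groups in \eqref{eq8}. Hence $\xi$ comes from~$Q^0(G)$.

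Next we show that $W(C)\to W(G)\to W(Y)$ is exact. The composition is zero. Suppose $\xi\in Q^0(G)$ restricts to $\tr(p)$ on $Y\w Y$. Then $p+p^\dagger\in I$, so $p'=p-q+q^\dagger\in I$ for some $q$, by Lemma \ref{lem2}. Now $\tr(p')=\tr(p)$, and $p'$ extends over $G\w G$. Subtracting the transfer of an extension, we may assume $\xi$ vanishes on $Y\w Y$.

Then $\xi|_H$ comes from $H/(Y\w Y)$. So it is the transfer of the pullback of some $u\in\rK^0(Y\w C)$ along $H\to Y\w C$. By \eqref{eq8} and the K\"unneth theorem, $u$ extends over $G\w C$. Let $\tilde u$ be the pullback of an extension to $G\w G$. Then $\xi-\tr(\tilde u)$ vanishes on $H$, and so comes from $Q^0(C)$, as required.

We now have a commutative diagram with exact rows:
\[
\begin{array}{ccccccc}
\rK^*(C)\ot\Z_2&\longrightarrow&\rK^*(G)\ot\Z_2&\longrightarrow&\rK^*(Y)\ot\Z_2&\longrightarrow&0\\[2pt]
\big\downarrow{\scriptstyle N}&&\big\downarrow{\scriptstyle N}&&\big\downarrow{\scriptstyle N}\\[2pt]
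W(C)&\longrightarrow&W(G)&\longrightarrow&W(Y)&\longrightarrow&0.
\end{array}
\]
The first two columns are isomorphisms by Lemma \ref{lem1}, and therefore so is the third. This proves Theorem~\ref{thmA}.

\section{Proof of Theorem \ref{thmB}}
\label{s3}

\subsection{The symbol as a Real class on a square, proof of (a)}
\label{s31}

Embed $X$ in $\R^n$, with $n$ divisible by 4, and let $\pi:U\to X$ be an open tubular neighbourhood. Its one-point compactification $U^+$ is a finite complex. By duality $K_j(X)=\rK^j(U^+)$ and $K_0(X\times X)=\rK^0(U^+\w U^+)$. The slant product $\an{v,E}$ is obtained by extending $v\cdot\pi^*E$ by zero from $U\times Y$ to $\R^n\times Y$, and dividing by~$\beta^{n/2}$.

We recall the index theorem for real families \cite{AtSi}. Give tangent bundles the involution $-1$ on the fibres. The symbol of $D$ is a compactly supported class in $KR(TX)$, and the Thom isomorphism carries it to a compactly supported class $s\in KR(TU)$. For $F\in KO(X\times Y)$, the theorem says that $\ind(D\ot F)\in KO(Y)$ is obtained by extending $s\cdot\pi^*F$ by zero to $T\R^n\times Y$, and dividing by the periodicity class.

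Identify $T\R^n$ with $\R^n\times\R^n$ by $(u,\zeta)\mapsto(u+\zeta,u-\zeta)$. The involution then exchanges the factors, and the periodicity class is $b^n$ up to a sign, which we absorb into $s$. After rescaling $\zeta$, we may suppose $s$ is supported in the open set $U'$ of pairs whose joining segment lies in $U$. This set equivariantly deformation retracts onto the diagonal. Extending by zero from $U'$ to $U\times U$ gives a class
\[
\theta_D\in Q^0(U^+).
\]

Let $E\in K^0(X\times Y)$, and let $N_Y(E)\in KR(U\times U\times Y)$ be the restriction of $N(\pi^*E)$ to the diagonal of $Y\times Y$. On the diagonal of $U$, and hence on $U'$, it agrees with the pullback of $\fu(E)$. So the index theorem becomes
\begin{equation}
\tau(E)=\textstyle\int\theta_D\cdot N_Y(E),
\label{eq10}
\end{equation}
where $\int$ means extension by zero to $\R^n\times\R^n\times Y$ followed by division by~$b^n$.

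By the pointed form of Theorem \ref{thmA} proved in \S\ref{s2}, we can write
\begin{equation}
\theta_D=\tr(p)+N(v_0)+N(v_1).
\label{eq11}
\end{equation}
Substitute this into \eqref{eq10}. By \eqref{eq5}, and as $\rho N_Y(E)=E\bt\bar E$, the first term contributes $r\an{p,E\bt\bar E}$. For the others, $N(v_j)N(\pi^*E)=N(v_j\cdot\pi^*E)$ by \eqref{eq6}. Extension by zero is pullback along the collapse map $S^n\to U^+$, so it commutes with $N$. It therefore takes this class to
\[
N\bigl(\beta^{n/2}\an{v_j,E}\bigr)=b^n\,N\an{v_j,E},
\]
using \eqref{eq7} and the fact that $n/2$ is even. Restricting to the diagonal of $Y\times Y$ gives the contribution $\fu\an{v_j,E}$. This proves~\eqref{eq2}.

For $x\in K^j(X)$, the complex index theorem gives $\chi(x,x)=\pm\an{\rho\theta_D,x\bt\bar x}$. By \eqref{eq11},
\[
\rho\theta_D=p+p^\dagger+v_0\bt\bar v_0\pm v_1\bt\bar v_1.
\]
Since $(x\bt\bar x)^\dagger=\pm x\bt\bar x$, the terms $p$ and $p^\dagger$ contribute integers which agree up to sign. The remaining terms contribute $\pm\an{v_j,x}^2$. Hence $\chi(x,x)\equiv\an{v_j,x}$ mod~2.

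\subsection{Proof of part (b)}
\label{s32}

We will need the following computation, both here and in~\S\ref{s5}.

\begin{lem}
\label{lem3}
For $V\in K^1(S^1)\cong\Z$, the class $\fu(V)$ is orientable if and only if\/ $V$ is even.
\end{lem}

\begin{proof}
If $V$ is a generator then $N(V)=\pm b$, by \eqref{eq7}. The restriction of $b$ to the diagonal $\mathbb{RP}^1\subset\mathbb{CP}^1$ is the M\"obius bundle minus $\R$, which is not orientable. The lemma follows as $\fu$ is additive modulo~$r(K^0(S^1))$.
\end{proof}

Suppose $K^*(X)$ has no 2-torsion. By the universal coefficient theorem, the map $K_j(X)\to\Hom(K^j(X),\Z)$ is onto, with finite kernel of odd order. If $\chi(x,x)$ is always even, it follows from (a) that $v_0,v_1$ are divisible by 2. Then $N(v_0),N(v_1)$ are transfers, and we may choose \eqref{eq11} with $v_0=v_1=0$.

For a map $Y\to\ovB_P$, the Real bundle $N_Y(E)$ is still defined. Its fibres are $E_x\ot\bar E_{x'}$, on which $\U(1)$ acts trivially. So \eqref{eq10} holds, and gives $\tau(E)=r\an{p,\rho N_Y(E)}$.

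Conversely, suppose $\chi(x,x)$ is odd for some $x\in K^j(X)$, so that $\an{v_j,x}$ is odd. If $j=1$, take $Y=S^1$ and $E=x\bt t$, where $t$ generates $K^1(S^1)$. Then $\tau(E)$ is not orientable, by \eqref{eq2} and Lemma \ref{lem3}.

If $j=0$, take $Y=\mathbb{HP}^2$ and $E=x\bt L$, where $L$ is the tautological bundle of complex rank 2. By \eqref{eq2}, $\tau(E)\equiv\fu(L)$ modulo $r(K^0(Y))$. Now $K^0(Y)=\Z[z]/(z^3)$ with $z=L-2$, and conjugation acts trivially. So the complexification of a stably complex class lies in $\Z+2K^0(Y)$. But $\fu(L)\ot\C=(z+2)^2$ does not. Hence $\tau(E)$ is not stably complex, which completes the proof.

\section{Proof of Theorem \ref{thmC}}
\label{s4}

\subsection{Background on self-dual complexes}
\label{s41}

The construction below is a Real version of the signature of a Hilbert--Poincar\'e complex, as in Higson and Roe~\cite{HiRo}.

\begin{dfn}
\label{def4}
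Let $Z$ be a compact Hausdorff space with involution $\sigma$. A {\it self-dual complex\/} on $Z$ is a bounded complex $(K,d)$ of complex vector bundles, with continuous bilinear pairings $B:K^i_z\times K^{-i}_{\sigma z}\to\C$ such that
\begin{equation}
B(a,a')=B(a',a),\qquad B(da,a')=B(a,da'),
\label{eq12}
\end{equation}
and such that the induced pairings on the cohomology of the fibres are perfect.

Choose Hermitian metrics on the $K^i$, and let $\hat K$ be the Real bundle $K\op\sigma^*\bar K$. Define a self-adjoint endomorphism $\Xi$ of $\hat K$ by
\[
\bigl\langle\Xi(a,\bar a'),(e,\bar e')\bigr\rangle=(-1)^i\bigl(B(a,e')+\overline{B(e,a')}\bigr)
\]
for $a\in K^i_z$, $a'\in K^i_{\sigma z}$, $e\in K^{-i}_z$ and $e'\in K^{-i}_{\sigma z}$. By \eqref{eq12}, $\Xi$ commutes with the Real structure, and $\Xi d+d^*\Xi=0$. As $B$ is perfect on cohomology, the differential $\partial=\bigl(\begin{smallmatrix}d&0\\ \Xi&d^*\end{smallmatrix}\bigr)$ on $\hat K\op\hat K$ is acyclic. So $\partial+\partial^*$ is invertible, and so is its restriction $d+d^*+\Xi$ to the diagonal copy of $\hat K$. Let $\hat K_+$ be the sum of the positive eigenspaces of $d+d^*+\Xi$, a Real subbundle of $\hat K$, and put
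\[
\theta(K)=[\hat K_+]-[\hat K^{\rm odd}]\in KR(Z).
\]
\end{dfn}

The class $\theta(K)$ is additive, commutes with pullbacks, and is constant in continuous families. In particular it is independent of the metrics, and is unchanged if $B$ is multiplied by a nonzero constant.

\begin{lem}
\label{lem4}
{\bf(a)} If a chain map $f:K\to K'$ of self-dual complexes induces isomorphisms on the cohomology of the fibres, preserving the pairings, then $\theta(K)=\theta(K')$.
\smallskip

\noindent{\bf(b)} If\/ $B(a,a')=\an{a,\star a'}$ for an isometric Real structure $\star$ on $K$, then $\theta(K)=[K^{\rm even},\star]-[K^{\rm odd},\star]$.
\end{lem}

\begin{proof}
Two pairings on one complex which agree on the cohomology of the fibres are joined by a straight line of self-dual structures, so they give the same class. An acyclic complex with $B=0$ has $\theta=0$, since then $\hat K_+$ projects isomorphically to $\hat K^{\rm odd}$.

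In (a), extend $f$ to a surjection $K\op C\to K'$, where $C$ is the shifted cone on the identity of $K'$. The kernel $C'$ is an acyclic complex of vector bundles. It is therefore contractible, and the surjection splits as a map of complexes. So $K\op C\cong K'\op C'$, inducing $f$ on cohomology. Give $C,C'$ the zero pairings and apply the previous paragraph.

In (b) the pairing is nondegenerate on $K$ itself, so we may scale $d$ to zero. Then $\Xi^2=1$, and each of its two eigenspaces in $\hat K^{\rm even}$ or $\hat K^{\rm odd}$ projects isomorphically to $K^{\rm even}$ or $K^{\rm odd}$, with Real structure $\pm\star$. Multiplication by $i$ identifies $\star$ with $-\star$, and (b) follows.
\end{proof}

\subsection{Proof of part (a)}
\label{s42}

Let $\cE$ be a Serre kernel of dimension $4k$ on $S$. As $S$ is affine, $\cE[2k]$ is represented by a bounded complex $K$ of vector bundles on $S\times S$, and the pairing by a chain map $B_0:K\ot\sigma^*K\to\cO$. Averaging $B_0$ with its graded transpose makes it graded symmetric, and does not change it on the cohomology of the fibres. Then
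\begin{equation}
B(a,a')=(-1)^{i(i+1)/2}B_0(a,a'),\qquad a\in K^i,
\label{eq13}
\end{equation}
satisfies \eqref{eq12}. Here we use that $2k$ is even, so that the shift preserves graded symmetry.

Choose a finite complex $Y\subset S^{\rm an}$ whose inclusion is a homotopy equivalence. Then $K$ is a self-dual complex on $Y\times Y$. The real form in Definition \ref{def2} is by definition
\[
\tau(\cE)=\theta(\Delta^*K)\in KO(Y)=KO(S^{\rm an}).
\]
By Lemma \ref{lem4}(a) it depends only on $\Delta^*\cE$ and its pairing. Since $\theta(\Delta^*K)=\Delta^*\theta(K)$, Theorem \ref{thmA} shows that $\tau(\cE)$ is of adjoint type.

\subsection{Proof of part (b)}
\label{s43}

We may assume $S$ is affine, and that $E$ is a bounded complex of vector bundles $E^l$ on $X\times S$. We work over $Y$ with trivial involution, and now write $K$ for the complex $\Delta^*K$ of \S\ref{s42}. Fix a Calabi--Yau metric and holomorphic volume form $\Omega$ on $X$, and Hermitian metrics on the $E^l$.

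For $y\in Y$, let $\cH_y$ be the total Dolbeault complex of $\End(E_y)$, shifted by $[2k]$. Give it the pairing $\int_X{\rm str}(a\w a')\w\Omega$, with the signs \eqref{eq13}. After scaling $\Omega$, this pairing is $\an{a,\star a'}$ for an antilinear isometric involution $\star$. By \eqref{eq12}, $\star$ commutes with $d+d^*$. So $d+d^*:\cH^{\rm even}\to\cH^{\rm odd}$ is a family of real elliptic operators, with an index $\ind\cH\in KO(Y)$. We show that
\begin{equation}
\tau(E)=\ind\cH=\theta(K).
\label{eq14}
\end{equation}

For the first equality, scale the differential of $E$ to zero. This changes only terms of order zero, and leaves $\bar\partial+\bar\partial^*$ twisted by $\bigoplus_{l,m}\Hom(E^l,E^m)$. As in \cite[\S3.5]{CGJ}, the Calabi--Yau Hodge star, with suitable signs, is a real structure on $\bar\partial+\bar\partial^*$ whose real part is $\slashed D_+$.

On forms with values in $\End(E^l)$, the involution $\star$ is the tensor product of this real structure with the Hermitian adjoint, up to a constant in each form degree. Both involutions commute with the symbol, so these constants are all equal, and the two real structures are isomorphic. This summand therefore contributes $\ind(\slashed D_+\ot\fu(E^l))$. For $l<m$, the involution $\star$ exchanges the summands for $\Hom(E^l,E^m)$ and $\Hom(E^m,E^l)$, so together they contribute $(-1)^{l+m}\ind(\slashed D_+\ot r(\bar E^l\ot E^m))$. The total is $\ind\bigl(\slashed D_+\ot\fu(\sum_l(-1)^lE^l)\bigr)=\tau(E)$.

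For the second equality, choose a finite affine cover of $X$. As $K$ is a bounded complex of projective modules, it has a quasi-isomorphism to the \v Cech complex of $\End(E)$ for this cover. That complex is bounded and flat over $\cO(S)$, so the map is a quasi-isomorphism on each fibre. Composing with the \v Cech--Dolbeault map given by a partition of unity on $X$, we get a continuous family of quasi-isomorphisms $f:K_y\to\cH_y$. On cohomology it preserves the Serre pairings, up to a fixed constant. By Lemma \ref{lem4}(a), we may replace the pairing on $K$ by the pullback of the pairing on~$\cH$.

We now concentrate the cohomology in degree zero by algebraic surgery; compare \cite[Prop.~4.1]{OhTh1} and \cite[\S2]{Kuhn}. Let $L\subset K$ be the subcomplex of terms of positive degree. Let $F$ stand for either $K$ or $\cH$, and let $\lambda:L\to F$ be the inclusion or the restriction of $f$. Put $\tilde F=L[1]\op F\op L[1]^*$, with pairing the sum of $B$ on $F$ and the hyperbolic pairing on the other two summands. Define
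\[
\tilde d(x,a,\phi)=\bigl(-dx,\ \lambda x+da,\ B(a,\lambda(\cdot))-\phi\circ d\bigr).
\]
Then $\tilde d^2=0$, because $B(\lambda x,\lambda x')=0$ for degree reasons. The identities \eqref{eq12} hold, and the pairing is perfect on cohomology by the five lemma.

The summand $L[1]^*$ lies in degrees $\le0$. So in positive degrees $\tilde F_y$ has the cohomology of the cone of $\lambda$, which is that of $(K/L)_y$, namely zero. By duality, $\tilde F_y$ has cohomology only in degree zero. These groups therefore have locally constant dimension, and form a complex orthogonal bundle. The quasi-isomorphism $1\op f\op1:\tilde K\to\tilde\cH$ preserves the pairings, so it identifies the two bundles. Let $G_\R$ be a maximal positive real subbundle of either.

Lemma \ref{lem4} gives $\theta(\tilde K)=[G_\R]$. The complex $\tilde\cH$ differs from $\cH$ by terms of finite rank, so $\tilde d+\tilde d^*:\tilde\cH^{\rm even}\to\tilde\cH^{\rm odd}$ is a family of real Fredholm operators. Its cokernel is zero, and its kernel is the cohomology of $\tilde\cH$. The pairing is positive definite on the part of the kernel fixed by $\star$. Hence $\ind\tilde\cH=[G_\R]$ too. Finally, scaling $\lambda$ to zero gives
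\[
\theta(\tilde K)=\theta(K)-r[L],\qquad\ind\tilde\cH=\ind\cH-r[L].
\]
This proves \eqref{eq14}, and so Theorem~\ref{thmC}.

\section{Proofs of Theorem \ref{thmD} and the corollaries}
\label{s5}

\subsection{Proof of Theorem \ref{thmD}}
\label{s51}

Let $T=(B\U\times\Z)\times(B\U\times\Z)\times\U$, so that a triple $(A,V_0,V_1)$ on $Y$ is a homotopy class of maps $f:Y\to T$. The class $r(A)+\fu(V_0)+\fu(V_1)$ is natural in $Y$, so it defines compatible classes on an increasing sequence of finite subcomplexes exhausting $T$. By the Milnor sequence these are the restrictions of one virtual bundle $\xi$ on $T$. Thus $\tau=f^*\xi$.

Each component of $T$ has free integral homology of finite type. So every mod 2 cohomology class on $T$ lifts to an integral class, and is killed by $\mathrm{Sq}^1$. Wu's formula $\mathrm{Sq}^1w_{2i}=w_{2i+1}+w_1w_{2i}$ now gives $w_{2i+1}=w_1w_{2i}$.

The classes $r(A)$ and $\fu(V_0)$ are orientable, as $B\U$ is simply-connected. So the formula for $w_1$ follows by restricting to loops and using Lemma \ref{lem3}. For $w_2$, note that $w_2(\fu(V_1))=0$, since $H^2(\U,\Z_2)=0$. If $V$ is a sum of line bundles $L_1,\ldots,L_n$ then $\fu(V)=\R^n\op\bigoplus_{i<j}r(L_i\ot\bar L_j)$, so $w_2(\fu(V))=(n-1)c_1(V)$. By the splitting principle this holds for all $V$ of rank $n$. Since $\fu(V-\C^m)=\fu(V)+m^2-m\,r(V)$, it holds for virtual bundles too. This proves~(a).

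For (b), let $\tilde T\to T$ be the orientation double cover of $\xi$. As $\U$ is homeomorphic to $S^1\times\SU$, part (a) shows that each component of $\tilde T$ is $B\U\times B\U\times S^1\times\SU$. On such a component, let $\mathcal T$ be the Thom spectrum of $\xi-\rank\xi$. By the Thom isomorphism its integral homology is free.

The differentials of the Atiyah--Hirzebruch spectral sequence for $MU_*(\mathcal T)$ vanish rationally, and its $E^2$ page is torsion-free, so it collapses. Hence $MU\w\mathcal T$ is a free $MU$-module, on lifts of a basis of $H_*(\mathcal T,\Z)$. Projection to the summand given by the bottom cell is a Thom class $u\in MU^0(\mathcal T)$. We fix such a $u$ on each component.

If $\tau$ is orientable then $f$ lifts to $\tilde T$, and $u$ pulls back to a Thom class for $\tau$. Also $\tau$ is $\Spinc$, because $w_2$ lifts to the integral class $c$. This proves~(b).

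\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}
\label{s52}

In Corollary \ref{cor1}, replace an $\SU(m)$-bundle by the associated $\U(m)$-bundle. This changes the index class only by a trivial summand. As the class of $P$ is primitive, it pairs to 1 with some $a\in K_0(X)$.

Consider the principal fibration $B\U(1)\to\B_P\to\ovB_P$. If $E$ is the universal bundle on $X\times\B_P$, then $c_1\an{a,E}$ restricts to a generator of $H^2(B\U(1),\Z)$. So the generator transgresses to zero, and the fibration has a section. Therefore $M\to\ovB_P$ lifts to $\B_P$, and by Theorem \ref{thmB} the bundle $TM$ is of adjoint type on each finite subcomplex of $M$.

Now apply Theorem \ref{thmD}. If $M$ is compact and of odd dimension, each Stiefel--Whitney number involves a class of odd degree and so vanishes, and there are no Pontryagin numbers. By Wall \cite{Wall}, $M$ is an oriented boundary. This proves Corollary~\ref{cor1}.
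\smallskip

For Corollary \ref{cor2} we use two results of Oh and Thomas.
\begin{itemize}
\item[(i)] The truncation of $R\Hom(E,E)[2]$ to degrees $-1,0,1$ is represented on $M$ by a self-dual complex of vector bundles $F_0\to F_1\to F_0^*$, with $F_1$ orthogonal \cite[Prop.~4.1]{OhTh1}. An orientation of $M$ orients the real form $F_1^\R$ of~$F_1$.
\item[(ii)] For a suitable choice of this complex there is a global Kuranishi chart \cite[Th.~2, Th.~3 and \S7]{OhTh2}. It consists of a manifold $\mathcal V$ retracting onto $M$ with $T\mathcal V|_M\cong F_0$, an extension of $F_1^\R$ to $\mathcal V$, and a section of that extension with zero set $M$. The class $[M]_\virt$ is the intersection of this section with the zero section.
\end{itemize}

After pullback to an affine bundle over $M$ with affine total space, $R\Hom(E,E)[2]$ is the direct sum of the complex in (i) and $\cO[2]\op\cO[-2]$. So Lemma \ref{lem4} and Theorem \ref{thmC}(b) give
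\[
r(F_0)-[F_1^\R]=2-\tau(\cE)=2-\tau(E).
\]
Perturb the section in (ii) near $M$ to make it transverse. Its zero set is a closed oriented $d$-manifold $Z$, and the retraction gives a map $g:Z\to M$ with
\[
g_*[Z]=[M]_\virt,\qquad [TZ]=2-g^*\tau(E).
\]

By Theorems \ref{thmB} and \ref{thmD}, the stable normal bundle of $Z$ has an $MU$-Thom class pulled back from $u$. We choose its sign to match the orientation of $Z$. The resulting fundamental class in $MU_d(Z)$ pushes forward to the lift required in (a).

Since $g^*c$ reduces to $w_2(Z)$, part (b) is the integrality theorem of Atiyah and Hirzebruch \cite{AtHi} for $Z$.

For (c), let $\Phi$ be the quotient of $\ch(u)$ by the ordinary Thom class which $u$ induces. It lies in the cohomology of $\tilde T$ with coefficients in $MU_*\ot\Q$. The map $\tilde T\to T$ is a rational homology equivalence, so $\Phi$ is a characteristic class of triples $(A,V_0,V_1)$. The formula in (c) is then the Riemann--Roch formula for the Chern--Dold character on $Z$. This proves Corollary~\ref{cor2}.

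\end{document}
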